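\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\e{\mathrm{e}}\def\dif{\mathrm{d}}\def\eps{\varepsilon}\def\be{\mathbf{e}}
\def\mR{\mathbb R}\def\mE{\mathbb E}\def\mX{\mathbb X}\def\mH{\mathbb H}
\def\cA{\mathcal A}\def\cC{\mathcal C}\def\cE{\mathcal E}\def\cL{\mathcal L}
\def\cM{\mathcal M}\def\cZ{\mathcal Z}\def\sK{\mathscr K}\def\sL{\mathscr L}
\def\fF{\mathfrak F}\def\fm{\mathfrak m}\def\fn{\mathfrak n}
\def\Re{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}

\title[A sharp anchored principle for McKean--Vlasov SDEs]{A sharp anchored principle for McKean--Vlasov SDEs with singular coefficients and slow mixing}
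\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hua, Wang and Xie proved that an invariant measure of a McKean--Vlasov equation is unique and attracting when a kernel built from the frozen semigroup has integral less than one. We replace this condition by a weaker one, which allows arbitrarily large kernels and includes the case of equality. Near an equilibrium we remove smallness altogether. The equilibrium attracts at the frozen polynomial rate if an operator-valued characteristic function has no root in the closed right half-plane, and it is unstable if there is a root in the open half-plane. At a simple root at the origin we decide stability and find the exact algebraic asymptotics, with the constant and the profile. The drift may be singular, the diffusion may depend on the law, and neither a spectral gap nor a gradient structure is assumed. For two heavy-tailed Curie--Weiss models we determine the stability of the centered equilibrium at every value of the coupling.

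\medskip
\noindent{\bf AMS 2020 Mathematics Subject Classification:} 60H10; 35Q84; 45D05

\noindent{\bf Keywords:} McKean--Vlasov SDEs; singular coefficients; Volterra equations; subgeometric ergodicity; critical slowing down.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $W$ be a Brownian motion in $\mR^d$. This paper is about the equilibria of the McKean--Vlasov equation
\begin{equation}\label{sde}
\dif X_t=b(X_t,\mu_t)\dif t+\sigma(X_t,\mu_t)\dif W_t,\qquad \mu_t=\cL_{X_t},
\end{equation}
where $b$ and $\sigma$ are measurable and $\cL_{X_t}$ is the law of $X_t$. There may be several invariant measures \cite{Daw}, and one wants to know which of them attract, and how fast.

Hua, Wang and Xie \cite{HWX} fix one invariant measure $\mu_*$, the anchor, and compare \eqref{sde} with the diffusion whose coefficients are frozen at $\mu_*$. From derivative bounds for the frozen semigroup they form a scalar kernel $\Gamma\geq0$. Their anchored principle \cite[Theorem 2.13]{HWX} gives uniqueness and quantitative convergence if
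\begin{equation}\label{small}
\Lambda:=\int_0^\infty\Gamma(t)\dif t<1.
\end{equation}
It applies to singular drifts, law-dependent diffusions and a variety of distances. However, \eqref{small} ignores the sign of the interaction, and it excludes the critical value $\Lambda=1$. Moreover, the local version \cite[Theorem 2.20]{HWX} applies only to exponentially mixing frozen dynamics; see Remark \ref{rem-local}.

Criteria without smallness are known for more regular equations. Cormier \cite{Cor} obtains local exponential stability from the location of the roots of an analytic function. Chan-ashing and Cormier \cite{CC} show that linear and nonlinear exponential stability are equivalent for smooth bounded interactions. Zhang proves local convergence \cite{Z1} and instability \cite{Z2} through the linearized semigroup on $L^2(\mu_*)$. On $\mR^d$, these results concern smooth drifts and diffusions that do not depend on the law. They assume exponential mixing or quasi-compactness, and they leave the critical case aside. For gradient flows, convergence can also be derived from local functional inequalities \cite{MR} or from {\L}ojasiewicz inequalities \cite{CJS}.

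\smallskip
{\bf Main contributions.} We work in the setting of \cite{HWX} throughout.

\smallskip
{\it (i) A compensated global principle.} In Theorem \ref{global} we subtract a stable linear kernel from the interaction and require smallness only of what remains. The choice of the zero kernel gives \eqref{small}, while other choices allow $\Lambda$ to be arbitrarily large. The theorem also covers equality, with an algebraic rate, and transfers polynomial rates without a weighted smallness condition.

\smallskip
{\it (ii) A sharp local criterion without a spectral gap.} Theorem \ref{local} gives stability and instability in terms of the roots of the linear response. It needs differentiability in the law only at $\mu_*$. Compactness of the response is proved rather than assumed.

\smallskip
{\it (iii) Exact critical asymptotics.} Suppose that the only root is a simple one at zero, and that the stationary equation degenerates to order $k$. Theorem \ref{critical} decides stability from one coefficient and identifies the limit of $t^{1/(k-1)}(\mu_t-\mu_*)$. In \cite{HWX} an exact critical rate is computed for one model with a closed equation for the mean. We know of no earlier general result of this kind for \eqref{sde}.

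\smallskip
{\it (iv) Heavy-tailed models.} Theorem \ref{models} treats two polynomially mixing models, one with a discontinuous drift and one with a law-dependent diffusion. For the first we also show that uniqueness of the invariant measure already implies global convergence with a rate.

\smallskip
Several ideas come from elsewhere. The Volterra equation for the linear response is due to Cormier \cite{Cor}, and the test-function framework to \cite{HWX}. Subtracting a linear kernel is the loop transformation of control theory \cite{Zam}. Weighted Paley--Wiener arguments give algebraic decay in the noiseless Kuramoto model \cite{Die}. The critical analysis follows the pattern of center manifold reduction \cite{Carr}, and factors out the root as in linear Volterra theory \cite{JSW}. Since there is no spectral gap, we use a modulation equation in place of an invariant manifold.

Section 2 states the results and Section 3 prepares the linear estimates. The global and local principles are proved in Section 4, the critical theorem in Section 5, and the results on the models in Section 6.

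\medskip
\noindent{\bf Notations.} Put $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\varrho_\gamma(t)=(1+t)^{-\gamma}$. Functions on $\mR_+$ are extended by zero. We write $*$ for convolution in time, $\delta_0$ for its unit, and $\hat K(z)=\int\e^{-zt}K(t)\dif t$. For a function $K$ with values in a normed space, $|K|$ is the function $t\mapsto\|K(t)\|$, and $\|K\|_1$ is its integral. Spaces are complexified when needed. The symbol $o_r$ denotes nonnegative constants that tend to zero as $r\to0$.

For $\gamma>0$ and $\alpha\in(0,1]$ we use three classes of finite nonnegative measures, or densities, $G$ on $\mR_+$:
\begin{gather*}
\cA_\gamma=\{G:\ G*\varrho_\gamma\leq C\varrho_\gamma\text{ for some }C\},\qquad
\cM_\gamma=\Big\{G:\int(1+t)^\gamma G(\dif t)<\infty\Big\},\\
\cE_\alpha=\Big\{G:\int\e^{\theta t^\alpha}G(\dif t)<\infty\text{ for some }\theta>0\Big\}.
\end{gather*}
Since $\varrho_\gamma(t-s)\leq(1+s)^\gamma\varrho_\gamma(t)$, we have $\cE_\alpha\subset\cM_\gamma\subset\cA_\gamma$.

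\section{Assumptions and main results}

\subsection{The compensated global principle}
Let $\mu_*$ be an invariant measure of \eqref{sde}. Let $P_t$ be the semigroup of the equation frozen at $\mu_*$, so that $\mu_*P_t=\mu_*$. Fix a seminormed space $\fF$ of test functions, and set
\[
\|v\|:=\sup\{|v(f)|:\ \|f\|_\fF\leq1\}.
\]
We assume that $\|\mu-\nu\|$ separates probability measures. Weighted total variation, H\"older-dual distances and $W_1$ are all of this form. Let $\mX$ be the closure, in the dual of $\fF$, of the signed measures of mass zero and finite norm. Fix a class $\cC\ni\mu_*$ of admissible laws, and put $\cC_r=\{\mu\in\cC:\|\mu-\mu_*\|\leq r\}$.

With $a=\frac12\sigma\sigma^*$, and for a pair $h=(h_1,h_2)$, write
\[
H(\mu)=\big(b(\cdot,\mu)-b(\cdot,\mu_*),\ a(\cdot,\mu)-a(\cdot,\mu_*)\big),\qquad
\sL^hf=h_1\cdot\nabla f+\operatorname{tr}(h_2\nabla^2f).
\]
Below $j\in\{1,2\}$. If $\sigma$ does not depend on the law, then $h_2=0$ and only $j=1$ occurs.

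\begin{itemize}
\item[$(\mathbf U_1)$] There are a nonincreasing function $\ell:\mR_+\to\mR_+$ tending to zero, locally bounded functions $V,\Theta_j$, and kernels $\sK_j\in L^1(\mR_+)$, locally bounded on $(0,\infty)$, such that for $\|f\|_\fF\leq1$,
\[
|P_tf(x)-\mu_*(f)|\leq\ell(t)V(x)\quad(t\geq0),\qquad
|\nabla^jP_tf(x)|\leq\Theta_j(x)\sK_j(t)\quad(t>0).
\]
These functions $P_tf(x)$ and $\nabla^jP_tf(x)$ are locally equicontinuous on $(0,\infty)\times\mR^d$.

\item[$(\mathbf U_2)$] There are a Banach space $\mH$ of pairs $h$, weights $\Psi_j$ with $|h_j(x)|\leq\Psi_j(x)\|h\|_\mH$, and constants $c_j$, such that for $\mu\in\cC$,
\[
\|H(\mu)\|_\mH\leq\|\mu-\mu_*\|,\qquad\mu(\Theta_j\Psi_j)\leq c_j,\qquad\mu(V)<\infty.
\]
\end{itemize}
Define
\[
\Gamma=\sum_jc_j\sK_j,\qquad B_t(h,\mu)(f)=\mu(\sL^hP_tf),\qquad\Phi_t(\mu)=B_t(H(\mu),\mu).
\]
Then $\|B_t(h,\mu)\|\leq\Gamma(t)\|h\|_\mH$ for $\mu\in\cC$. A \emph{flow} is the family of laws $\mu_t\in\cC$ of a solution of \eqref{sde} such that $\|\mu_t-\mu_*\|$ is locally bounded and
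\begin{equation}\label{duh}
\mu_t(f)=\mu_{t_0}(P_{t-t_0}f)+\int_{t_0}^t\Phi_{t-s}(\mu_s)(f)\dif s,\qquad0\leq t_0\leq t,\quad f\in\fF.
\end{equation}

\begin{remark}
These are the hypotheses $(\mathbf U^1_\fF)$ and $(\mathbf U^2_\fF)$ of \cite{HWX}, and $\Gamma$ is the kernel in \eqref{small}. We have absorbed the Lipschitz constants into $\Psi_j$ and written the mixing bound in the pointwise form that holds in both realizations given there. Equicontinuity follows from interior parabolic estimates when the frozen diffusion is locally elliptic and H\"older and the frozen drift is in $L^p_{\rm loc}$ with $p>d$ (locally H\"older if $j=2$ occurs). This is the regularity assumed in \cite{HWX}. Identity \eqref{duh} is It\^o's formula for $P_{t-s}f(X_s)$, as in the proof of \cite[Theorem 3.1]{HWX}. It is the only property of \eqref{sde} used in our general theorems.
\end{remark}

A kernel $K\in L^1(\mR_+;\cL(\mX))$ is \emph{stable} if $I-\hat K(z)$ is invertible whenever $\Re z\geq0$. It then has an integrable resolvent $R=K+K*R$; see Lemma \ref{PW}. For such a kernel and $\mu\in\cC$, put
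\begin{equation}\label{N}
N_t(\mu)=\Phi_t(\mu)-K(t)(\mu-\mu_*),\qquad
\tilde N_t(\mu)=N_t(\mu)+\int_0^tR(t-s)N_s(\mu)\dif s.
\end{equation}
We say that a family of flows \emph{inherits the frozen rates} if
\begin{equation}\label{rates}
\sup_{t\geq0}\frac{\|\mu_t-\mu_*\|}{\varrho(t)}\leq C\sup_{t\geq0}\frac{\|\mu_0P_t-\mu_*\|}{\varrho(t)},
\end{equation}
with $C$ independent of the flow, in each of the following cases:
\begin{itemize}
\item $\Gamma\in\cA_\gamma$ and $\varrho=\varrho_\gamma$;
\item $\Gamma\in\cE_\alpha$ and $\varrho(t)=\e^{-\theta t^\alpha}$, with $\theta>0$ small enough.
\end{itemize}

\begin{theorem}[Compensated anchored principle]\label{global}
Assume $(\mathbf U_1)$ and $(\mathbf U_2)$. Let $K$ be a stable kernel with $|K|\leq C\Gamma$. Suppose that, for almost every $t$ and all $\mu\in\cC$,
\[
\|\tilde N_t(\mu)\|\leq\Gamma_K(t)\,\omega(\|\mu-\mu_*\|).
\]
Put $\Lambda_K=\|\Gamma_K\|_1$, and assume one of the following.
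\begin{enumerate}[(i)]
\item $\Lambda_K<1$ and $\omega(r)=r$.
\item $\Lambda_K=1$, $\omega$ is continuous and nondecreasing, $\omega(r)<r$ for $r>0$, and $r-\omega(r)\to\infty$ as $r\to\infty$.
\end{enumerate}
Then every flow converges to $\mu_*$. In particular, $\mu_*$ is the only stationary flow.

In case (i), the flows inherit the frozen rates. In case (ii), suppose that $\omega(r)\leq r-cr^k$ near zero, with $c>0$ and $k>1$, and put $q=1/(k-1)$. If $\ell\leq C\varrho_{1+q}$ and $\Gamma,\Gamma_K\in\cM_{1+q}$, then every flow satisfies $\|\mu_t-\mu_*\|=O(t^{-q})$.
\end{theorem}

\begin{remark}
For $K=0$ and $\Gamma_K=\Gamma$, condition (i) is \eqref{small}. Even then the polynomial statement improves on \cite{HWX}, where either $\sup(\Gamma*\varrho_\gamma)/\varrho_\gamma<1$ or $\Gamma\in\cM_\gamma$ is required. We only need this supremum to be finite. That is automatic for the total variation kernels of \cite{HWX} when $\ell=\varrho_\gamma$ with $\gamma>1$, although these kernels are not in $\cM_\gamma$.

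Case (ii) with $K=0$ covers the critical Curie--Weiss model of \cite{HWX} in $W_1$. There $\Gamma_K(t)=c\,\e^{-ct}$ and $\omega(r)=\tanh(\sqrt c\,r)/\sqrt c$. The resulting rate $t^{-1/2}$ is the exact decay rate of a nonzero mean \cite[Section 7.2]{HWX}.
\end{remark}

\begin{example}
Let $\alpha,J>0$ and $\dif X_t=-[\alpha X_t+J\tanh(\mE X_t)]\dif t+\dif W_t$ in $\mR$, with $\mu_*$ the centered Gaussian equilibrium. In $W_1$, condition \eqref{small} reads $J<\alpha$. Let $m(v)=\int x\,v(\dif x)$ and $\be(f)=\mu_*(f')$, and use the equivalent norm $|m(v)|+\eps\|v\|_{W_1}$. The kernel $K(t)v=-J\e^{-\alpha t}m(v)\be$ is stable, with $R(t)v=-J\e^{-(\alpha+J)t}m(v)\be$. If $\mu$ has mean $m$, then
\[
m(\tilde N_t(\mu))=J(m-\tanh m)\e^{-(\alpha+J)t},\qquad\|\tilde N_t(\mu)\|_{W_1}\leq3J|m|\e^{-\alpha t}.
\]
So we may take $\Lambda_K=J/(\alpha+J)+3\eps J/\alpha$. For small $\eps$, Theorem \ref{global}(i) applies, whatever the size of $J$.
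\end{example}

\subsection{The sharp local criterion}
Near $\mu_*$ there is a canonical choice of $K$.

\begin{itemize}
\item[$(\mathbf D)$]
\begin{enumerate}[(a)]
\item There is $A\in\cL(\mX,\mH)$ with $\|H(\mu)-A(\mu-\mu_*)\|_\mH=o(\|\mu-\mu_*\|)$ as $\mu\to\mu_*$ in $\cC$.
\item $\|\mu P_t-\mu_*\|\leq C_0\|\mu-\mu_*\|$ for $\mu\in\cC$ and $t\geq0$.
\item Along every sequence $\mu_n\to\mu_*$ in $\cC$, the functions $\Theta_j\Psi_j$ are uniformly integrable. Either all such sequences converge in total variation, or they converge weakly and the unit ball of $\mH$ is locally bounded and locally equicontinuous.
\end{enumerate}
\end{itemize}
The \emph{linear response} and its set of \emph{roots} are
\[
K_*(t)v=B_t(Av,\mu_*),\qquad\cZ=\{z:\ \Re z\geq0,\ I-\hat K_*(z)\text{ is not invertible}\}.
\]
For a probability measure $\nu$, write $\nu_\eps=(1-\eps)\mu_*+\eps\nu$.

\begin{theorem}[Stability and instability]\label{local}
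Assume $(\mathbf U_1)$, $(\mathbf U_2)$ and $(\mathbf D)$.
\begin{enumerate}[(i)]
\item If $\cZ=\emptyset$, there are $r_0,C>0$ such that the flows with $\mu_0\in\cC_{r_0}$ satisfy $\sup_t\|\mu_t-\mu_*\|\leq C\|\mu_0-\mu_*\|$, converge to $\mu_*$, and inherit the frozen rates.
\item If $\cZ$ contains a point with positive real part, then $\mu_*$ is unstable. More precisely, there are $r>0$ and a law $\nu$ with a smooth compactly supported density such that, for every $\eps\in(0,1]$, every flow starting from $\nu_\eps$ leaves $\cC_r$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem-local}
Theorem 2.20 of \cite{HWX} assumes that $\|\nu P_t-\mu_*\|\leq\ell(t)\|\nu-\mu_*\|$ on a ball. Iterating at a time $T$ with $\ell(T)\leq1/2$ shows that this forces exponential mixing. Condition $(\mathbf D)$(b) does not.

In total variation, (b) always holds. If $\sigma$ is independent of the law and $b(x,\mu)=b_0(x)+\int F(x,y)\mu(\dif y)$ with $|F(x,y)|\leq\Psi_1(x)$, then (a) holds too, with no regularity of $F$. In that case (c) holds as soon as $\sup_{\mu\in\cC}\mu((\Theta_1\Psi_1)^s)<\infty$ for some $s>1$.
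\end{remark}

\subsection{Critical equilibria}
Letting $t\to\infty$ in \eqref{duh} shows that stationary flows are zeros of
\[
\Delta(\mu):=\int_0^\infty\Phi_t(\mu)\dif t-(\mu-\mu_*).
\]
The next assumption involves an integer $k\geq2$, the order to which this equation degenerates. Put $q=1/(k-1)$, so that $qk=1+q$.

\begin{itemize}
\item[$(\mathbf C)$]
\begin{enumerate}[(a)]
\item $\cZ=\{0\}$ and the root is simple. That is, $\ker(I-\hat K_*(0))$ is spanned by one vector $\be$, and there is $\be^*\in\mX^*$ with
\[
\be^*\hat K_*(0)=\be^*,\qquad\int_0^\infty t\,\be^*(K_*(t)\be)\dif t=1.
\]
\item There are $v_0\in\mX$ and a curve $\pi_\xi\in\cC$, of class $C^1$ near $\xi=0$, with $\pi_0=\mu_*$, $\pi_0'=\be$ and
\[
\Delta(\pi_\xi)=\xi^kv_0+o(|\xi|^k),\qquad\beta:=\be^*(v_0)\neq0.
\]
\item $\|H(\mu)-H(\nu)-A(\mu-\nu)\|_\mH\leq o_r\|\mu-\nu\|$ for $\mu,\nu\in\cC_r$. For some $\vartheta\in(1-1/k,1]$ and some $\Gamma_0\in\cM_{2+q}$ with $\Gamma_0\geq\Gamma$,
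\[
\|B_t(h,\mu)-B_t(h,\nu)\|\leq\Gamma_0(t)\|h\|_\mH\|\mu-\nu\|^\vartheta,\qquad\mu,\nu\in\cC.
\]
\item $\ell(t)=o(t^{-1-q})$, and $\mu_*$ has full support.
\end{enumerate}
\end{itemize}
Part (b) is the Lyapunov--Schmidt expansion of the stationary problem. The exponent $\vartheta$ allows a loss of moments or of regularity. In the total variation setting of Remark \ref{rem-local}, H\"older's inequality gives $\vartheta=1-1/s$.

For a law $\nu$ with $\nu(V)<\infty$, put
\[
c_\nu=\int_0^\infty\be^*(\nu P_t-\mu_*)\dif t.
\]

\begin{theorem}[Critical stability and exact slowing down]\label{critical}
Assume $(\mathbf U_1)$, $(\mathbf U_2)$, $(\mathbf D)$ and $(\mathbf C)$. Then $c_\nu$ takes both signs on laws with smooth compactly supported densities, and the following hold.
\begin{enumerate}[(i)]
\item Let $k$ be odd and $\beta<0$. For all $M,r>0$ there is $r_0>0$ such that every flow with $\mu_0\in\cC_{r_0}$ and $\mu_0(V)\leq M$ stays in $\cC_r$ and converges to $\mu_*$. Every bounded flow with $\liminf_{t\to\infty}\|\mu_t-\mu_*\|=0$ satisfies
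\begin{equation}\label{limit}
t^q(\mu_t-\mu_*)\longrightarrow Z\be\ \text{ in }\mX,\qquad Z\in\{0,\pm Z_0\},\quad Z_0=(q/|\beta|)^q.
\end{equation}
If $\mu_0=\nu_\eps$ with $c_\nu\neq0$ and $\eps>0$ small, then $Z=\operatorname{sgn}(c_\nu)Z_0$.
\item In all other cases $\mu_*$ is unstable. More precisely, if $\beta c_\nu^{k-1}>0$, there is $r>0$ such that, for all small $\eps>0$, every flow starting from $\nu_\eps$ leaves $\cC_r$.
\end{enumerate}
\end{theorem}

\begin{remark}
When all roots lie on the imaginary axis, we do not treat nonzero roots, a multiple root at zero, or degeneracy of infinite order. The global condition of Theorem \ref{global} is only claimed to be sufficient. We take the existence of $\mu_*$ as given; see \cite[Theorem 2.3]{HWX}.
\end{remark}

\subsection{Heavy-tailed Curie--Weiss models}
Let $\zeta>d+2$, $U=\zeta\log\langle x\rangle$ and $\mu_*\propto\e^{-U}\dif x$. Let $\psi\not\equiv0$ be Lipschitz and compactly supported, with $\mu_*(\psi)=0$. For $J\in\mR$ and $m_t=\mE\psi(X_t)$, consider
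\begin{align}
\dif X_t&=\big[-\nabla U(X_t)+Jm_t\nabla\psi(X_t)\big]\dif t+\sqrt2\,\dif W_t,\label{drift}\\
\dif X_t&=-\e^{-Jm_t\psi(X_t)}\nabla U(X_t)\dif t+\sqrt2\,\e^{-Jm_t\psi(X_t)/2}\dif W_t.\label{noise}
\end{align}
We use total variation for \eqref{drift} and the bounded Lipschitz distance for \eqref{noise}. In both cases the frozen generator is $\sL f=\operatorname{tr}\nabla^2f-\nabla U\cdot\nabla f$. It has no spectral gap, because $\mu_*$ has polynomial tails.

Let $\kappa_n$ be the cumulants of $\psi$ under $\mu_*$, and let $k\geq2$ be the least integer with $\kappa_{k+1}\neq0$. It exists because $\psi$ is bounded and nonconstant, hence not Gaussian. Set
\[
J_c=1/\kappa_2,\qquad q=1/(k-1),\qquad\tau=\int_0^\infty\mu_*(\psi P_t\psi)\dif t.
\]

\begin{theorem}\label{models}
Let $1<\gamma<(\zeta-d)/2$ and $V=\langle x\rangle^{2\gamma}$. Consider solutions of \eqref{drift} or \eqref{noise} with $\mu_0(V)<\infty$.
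\begin{enumerate}[(i)]
\item If $J<J_c$, then $\mu_*$ is stable, and $\|\mu_t-\mu_*\|\leq C\mu_0(V)(1+t)^{-\gamma}$ for $\mu_0$ near $\mu_*$.
\item If $J>J_c$, then $\mu_*$ is unstable.
\item Let $J=J_c$ and $\gamma>3+q$. If $k$ is odd and $\kappa_{k+1}<0$, the conclusions of Theorem \ref{critical}(i) hold with
\[
\be=\psi\mu_*,\qquad Z_0=\big(q\,k!\,\tau/|\kappa_{k+1}|\big)^q.
\]
Otherwise $\mu_*$ is unstable.
\item Suppose that $\mu_*$ is the only invariant measure of \eqref{drift}. Then $J\leq J_c$. Every solution of \eqref{drift} with $\dif\mu_0/\dif\mu_*\in L^2(\mu_*)$ satisfies $\|\mu_t-\mu_*\|=O(t^{-\gamma})$ if $J<J_c$. It satisfies \eqref{limit} if $J=J_c$ and $\gamma>3+q$.
\end{enumerate}
\end{theorem}

\begin{remark}
The hypothesis of (iv) holds for every $J\leq0$. By contrast, $\Lambda\geq|J|/J_c$, even if $\cC$ is replaced by a small ball. Both facts are checked in Section 6. If $\psi$ is odd, bounded by one and close to $\operatorname{sgn}x_1$ in $L^1(\mu_*)$, then $\kappa_4$ is close to $-2$. The critical law is then $\mu_t-\mu_*\sim\pm(3\tau/|\kappa_4|)^{1/2}t^{-1/2}\psi\mu_*$ whenever $Z\neq0$.
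\end{remark}

\section{Linear response and convolution estimates}

From now on $(\mathbf U_1)$ and $(\mathbf U_2)$ are in force. For a flow we write
\[
u_t=\mu_t-\mu_*,\qquad g_t=\mu_0P_t-\mu_*,\qquad D(t)=\|u_t\|.
\]
Thus $\|g_t\|\leq\mu_0(V)\ell(t)$. We also put $p(t,x)=\delta_xP_t-\mu_*\in\mX$.

\subsection{Regularity of the response}

\begin{lemma}\label{reg}
For $\mu\in\cC$, the map $t\mapsto B_t(\cdot,\mu)\in\cL(\mH,\mX)$ is norm continuous on $(0,\infty)$, and its values are compact operators. Every flow satisfies
\begin{equation}\label{volterra}
u_t=g_t+\int_0^t\Phi_{t-s}(\mu_s)\dif s,
\end{equation}
with a Bochner integral. Moreover, $g$ is continuous on $(0,\infty)$ and $u-g$ is continuous on $[0,\infty)$.
\end{lemma}

\begin{proof}
By equicontinuity, $p$ is norm continuous for $t>0$ and has norm continuous $x$-derivatives of order $j$. Hence
\[
g_t=\int p(t,\cdot)\dif\mu_0,\qquad B_t(h,\mu)=\int\sL^hp(t,\cdot)\dif\mu
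\]
are Bochner integrals. They are continuous in $t>0$, uniformly for $\|h\|_\mH\leq1$, by dominated convergence. They lie in the closed span of the range of $p$, which is separable. By Pettis' theorem, $(t,s)\mapsto\Phi_t(\mu_s)$ is strongly measurable, and \eqref{duh} gives \eqref{volterra}. In that integral, the part with $t-s\leq\eps$ is at most $\sup_{[0,t]}D\int_0^\eps\Gamma$, and the rest is continuous in $t$.

By the Arzel\`a--Ascoli theorem and dominated convergence, $f\mapsto(\nabla^jP_tf)_j$ is compact from $\fF$ to $\prod_jL^1(\Psi_j\mu)$. The operator $B_t(\cdot,\mu)$ is its adjoint composed with the bounded map $h\mapsto(h_j/\Psi_j)_j$ into $\prod_jL^\infty(\Psi_j\mu)$. It is therefore compact.
\end{proof}

\begin{lemma}\label{remainder}
Assume $(\mathbf D)$, and define $N$ by \eqref{N} with $K=K_*$. There are kernels $\Gamma^r\leq C\Gamma$ with $\|\Gamma^r\|_1\to0$ as $r\to0$ such that
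\[
\|N_t(\mu)\|\leq\Gamma^r(t)\|\mu-\mu_*\|,\qquad\mu\in\cC_r.
\]
\end{lemma}

\begin{proof}
We have
\[
N_t(\mu)=\big[B_t(H(\mu),\mu)-B_t(H(\mu),\mu_*)\big]+B_t\big(H(\mu)-A(\mu-\mu_*),\mu_*\big).
\]
So we may take
\[
\Gamma^r(t)=\sup_{\mu\in\cC_r}\|B_t(\cdot,\mu)-B_t(\cdot,\mu_*)\|+o_r\Gamma(t).
\]
The supremum is lower semicontinuous in $t$ and at most $2\Gamma(t)$. By dominated convergence, it suffices to show that it tends to zero for each fixed $t$.

Let $\mu_n\to\mu_*$ in $\cC$. The functions $\sL^hP_tf$, with $h$ and $f$ in the unit balls, are dominated by $\sum_j\sK_j(t)\Theta_j\Psi_j$. By uniform integrability we may truncate them at a fixed height, with an arbitrarily small error. The truncated family is bounded. Under the second alternative of $(\mathbf D)$(c), it is also locally equicontinuous. In either case its $\mu_n$-integrals converge uniformly to its $\mu_*$-integrals.
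\end{proof}

\subsection{Resolvents with slow decay}
We use the operator-valued Paley--Wiener theorem; see \cite{Gri} and \cite[Theorems 0.6 and 0.7]{Pru}.

\begin{lemma}\label{PW}
Let $K\in L^1(\mR;\cL(\mX))$, and suppose that $I-\hat K(z)$ is invertible for $\Re z=0$. Then there is $R\in L^1(\mR;\cL(\mX))$ with $R=K+K*R=K+R*K$. If $K$ is supported in $\mR_+$ and stable, then $R$ is supported in $\mR_+$.
\end{lemma}

\begin{lemma}\label{classes}
Let $\cA$ be one of $\cA_\gamma$, $\cM_\gamma$, $\cE_\alpha$.
\begin{enumerate}[(i)]
\item If $G\in\cA$ has mass $m<1$, then $\sum_{n\geq0}G^{*n}\in\cA$.
\item If $K$ is stable and $|K|\in\cA$, then $|R|\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each class contains the compactly supported measures. It is closed under sums, positive multiples, convolution and passage to a smaller measure.

(i) Consider $\cA_\gamma$. If $s_1+\dots+s_n\leq t$ and $s_i$ is the largest term, then $t-\sum_{l\neq i}s_l\geq t/n$. Integrating first in $s_i$ and summing over $i$, we get
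\[
G^{*n}*\varrho_\gamma(t)\leq Cn\,m^{n-1}\varrho_\gamma(t/n)\leq Cn^{1+\gamma}m^{n-1}\varrho_\gamma(t).
\]
This is summable in $n$. For $\cM_\gamma$, use $(1+\sum_is_i)^\gamma\leq n^\gamma\sum_i(1+s_i)^\gamma$. For $\cE_\alpha$, choose $\theta$ with $\int\e^{\theta t^\alpha}G(\dif t)<1$ and use the subadditivity of $t^\alpha$.

(ii) Let $R^T=R\mathbf 1_{[0,T]}$ and
\[
Q=(R-R^T)*(\delta_0-K)=K-R^T+R^T*K.
\]
The first expression gives $\|Q\|_1<1$ for large $T$, and the second gives $|Q|\in\cA$. Since $(\delta_0-Q)*(\delta_0+R)=\delta_0+R^T$, we have $\delta_0+R=\sum_{n\geq0}Q^{*n}*(\delta_0+R^T)$. Now apply (i).
\end{proof}

\section{The global and local principles}

\begin{proof}[{\bf Proof of Theorem \ref{global}}]
{\it Step 1. Convergence.} Equation \eqref{volterra} reads
\begin{equation}\label{split}
u-K*u=g+n,\qquad n_t=\int_0^tN_{t-s}(\mu_s)\dif s.
\end{equation}
Convolving with $\delta_0+R$ and using Fubini's theorem, we get
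\[
u_t=g_t+(R*g)_t+\int_0^t\tilde N_{t-s}(\mu_s)\dif s.
\]
Hence
\begin{equation}\label{scalar}
D\leq\tilde g+\Gamma_K*\omega(D),\qquad\tilde g:=(\delta_0+|R|)*|g|.
\end{equation}
The function $\tilde g$ is bounded and tends to zero. The number $M=\sup_{[0,T]}D$ satisfies $M-\Lambda_K\omega(M)\leq\sup\tilde g$, so $D$ is bounded on $\mR_+$. Then $L=\limsup_{t\to\infty}D(t)$ satisfies $L\leq\Lambda_K\omega(L)$, which forces $L=0$.

\smallskip
{\it Step 2. Rates in case (i).} Let $\Gamma\in\cA$, where $\cA=\cA_\gamma$ or $\cE_\alpha$. By Lemma \ref{classes}(ii), $|R|\in\cA$. By \eqref{N} we may replace $\Gamma_K$ by its minimum with $C(\delta_0+|R|)*\Gamma$, so that $\Gamma_K\in\cA$. Iterating \eqref{scalar} gives
\[
D\leq\sum_{n\geq0}\Gamma_K^{*n}*(\delta_0+|R|)*|g|.
\]
The measure acting on $|g|$ belongs to $\cA$ by Lemma \ref{classes}(i). This proves \eqref{rates}.

\smallskip
{\it Step 3. The rate in case (ii).} Choose $r_0$ with $\omega(r)\leq r-cr^k$ on $[0,r_0]$. Choose $t_0>0$ such that $D_0:=D(t_0+\cdot)\leq r_0/2$. Both $\tilde g(t)$ and $\int_t^\infty\Gamma_K$ are $O(\varrho_{1+q}(t))$, so
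\[
D_0\leq C\varrho_{1+q}+\Gamma_K*\omega(D_0).
\]
Let $\rho(t)=r_0(1+t/T)^{-q}$ with $T\geq1$. For $0\leq s\leq t$,
\[
\rho(t-s)-\rho(t)=\rho(t-s)\Big[1-\Big(1-\frac s{T+t}\Big)^q\Big]\leq\frac CT(1+s)^{1+q}\rho(t)^k.
\]
Suppose that $t$ is the first time at which $D_0(t)=\rho(t)$. Then $\rho(t)\leq r_0/2$, so $t\geq(2^{1/q}-1)T$ and $\varrho_{1+q}(t)\leq CT^{-1}\rho(t)^k$. Also,
\[
\omega(D_0(t-s))\leq[\rho(t-s)-\rho(t)]+[\rho(t)-c\rho(t)^k],
\]
and the last bracket is nonnegative. It follows that $\rho(t)\leq\rho(t)-c\rho(t)^k+CT^{-1}\rho(t)^k$, with $C$ independent of $T$. This is false for large $T$. Hence $D_0\leq\rho$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{local}}]
We take $K=K_*$, which satisfies $|K_*|\leq\|A\|\Gamma$.

(i) By Lemma \ref{remainder}, choose $r$ such that $\Gamma_K:=(\delta_0+|R|)*\Gamma^r$ has mass at most $1/2$. Until the flow leaves $\cC_r$, inequality \eqref{scalar} holds with $\omega(s)=s$. With $(\mathbf D)$(b), it gives
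\[
D(t)\leq2C_0(1+\|R\|_1)D(0).
\]
For small $r_0$ the right side is less than $r$. By Lemma \ref{reg}, $D$ is continuous on $(0,\infty)$ and $\limsup_{t\downarrow0}D(t)\leq C_0D(0)$. So the flow never leaves $\cC_r$. Theorem \ref{global}(i), applied to the class $\cC_r$, gives the other claims.

\smallskip
(ii) Let $z_0\in\cZ$ with $\Re z_0>0$. On the open right half-plane, $\hat K_*$ is holomorphic and compact-valued by Lemma \ref{reg}, and it tends to zero as $\Re z\to\infty$. By the analytic Fredholm theorem, the roots there are isolated. Fix $\theta\in(0,\Re z_0)$ such that the line $\Re z=\theta$ contains no root. By the Fredholm alternative, there is a functional $\chi$ of norm one with $\chi\hat K_*(z_0)=\chi$.

Suppose that a flow stays in $\cC_r$. Then $M=\sup_t\e^{-\theta t}D(t)$ is finite, and $\|n_t\|\leq\|\Gamma^r\|_1M\e^{\theta t}$. Multiply \eqref{split} by $\e^{-\theta t}$ and apply Lemma \ref{PW} on $\mR$ to the kernel $\e^{-\theta t}K_*(t)$. This gives $M\leq C(D(0)+\|\Gamma^r\|_1M)$. Hence $M\leq2CD(0)$ for small $r$.

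Now take the Laplace transform of \eqref{split} at $z_0$ and apply $\chi$. The left side vanishes, so
\begin{equation}\label{cone}
|\chi(\hat g(z_0))|\leq\|\hat n(z_0)\|\leq\frac{\|\Gamma^r\|_1M}{\Re z_0-\theta}\leq o_rD(0).
\end{equation}
It remains to find initial laws that violate \eqref{cone}. Put
\[
\varphi(x)=\int_0^\infty\e^{-z_0t}\chi(p(t,x))\dif t.
\]
By $(\mathbf U_1)$ we may differentiate under the integral, and
\begin{equation}\label{nonzero}
\mu_*(\sL^{Av}\varphi)=\chi(\hat K_*(z_0)v)=\chi(v),\qquad v\in\mX.
\end{equation}
Thus the continuous function $\varphi$ is not identically zero. Choose $\nu$ with a smooth compactly supported density and $\nu(\varphi)\neq0$. For $\mu_0=\nu_\eps$, inequality \eqref{cone} reads $\eps|\nu(\varphi)|\leq o_r\,\eps\|\nu-\mu_*\|$. This fails for small $r$, independently of $\eps$.
\end{proof}

\section{The critical case}

In this section we also assume $(\mathbf D)$ and $(\mathbf C)$.

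\subsection{Reduction to a scalar equation}
Fix $\lambda\in\mX^*$ with $\lambda(\be)=1$, and put $w(\xi)=\pi_\xi-\mu_*$. Given a flow, define $\xi_t$ and $y_t$ by
\begin{equation}\label{mod}
y_t=u_t-w(\xi_t),\qquad\dot\xi_t=\lambda(y_t),\qquad\xi_0=0.
\end{equation}
This is an ordinary differential equation for $\xi$. Since $\lambda(w(\xi))=\xi+o(\xi)$, we have $\frac{\dif}{\dif t}|\xi|\leq\|\lambda\|D-|\xi|/2$ for small $|\xi|$. So, for small $r$, the solution exists as long as the flow stays in $\cC_r$, and
\begin{equation}\label{xiD}
|\xi_t|\leq2\|\lambda\|\sup_{[0,t]}D.
\end{equation}

\begin{lemma}\label{reduction}
There are a measure $\fn\in\cM_{1+q}$ and a function $\bar\fm$ with $|\bar\fm|\in\cM_q$, independent of $r$ and of the flow, with the following property. Let $r$ be small and put $\eta=\xi+\bar\fm*\xi^k$. As long as the flow stays in $\cC_r$,
\begin{gather}
|y|\leq\fn*(|g|+|\xi|^k),\label{ybound}\\
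|\dot\eta-\beta\xi^k-F|\leq o_r\,\fn*(|g|+|\xi|^k).\label{eta}
\end{gather}
Here $F$ is a function on $\mR_+$ with $|F|\leq\fn*|g|$ and $\int_0^\infty F=\int_0^\infty\be^*(g_t)\dif t$.
\end{lemma}

\begin{proof}
{\it Step 1. Removing the root.} Put $\bar K(t)=\int_t^\infty K_*$ and $\bar\Gamma_0(t)=\int_t^\infty\Gamma_0$, so that $\bar\Gamma_0\in\cM_{1+q}$. Define
\[
K_1(t)v=K_*(t)v-\lambda(v)\bar K(t)\be.
\]
For $z\neq0$, the Laplace transform of $\bar K\be$ is $z^{-1}(I-\hat K_*(z))\be$. Therefore
\[
I-\hat K_1(z)=(I-\hat K_*(z))\big(I+z^{-1}\lambda(\cdot)\be\big).
\]
Both factors are invertible when $\Re z\geq0$ and $z\neq0$.

At zero, $(\mathbf C)$(a) gives $\be^*(I-\hat K_1(0))=\lambda$. A vector $v$ in the kernel of $I-\hat K_1(0)$ thus has $\lambda(v)=0$. It then lies in $\ker(I-\hat K_*(0))$, which is spanned by $\be$, so $v=0$. As $\hat K_1(0)$ is compact, $I-\hat K_1(0)$ is invertible. Hence $K_1$ is stable. By Lemma \ref{classes}, its resolvent satisfies
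\begin{equation}\label{R1}
|R_1|\in\cM_{1+q},\qquad\lambda\big(I+\hat R_1(0)\big)=\be^*.
\end{equation}

{\it Step 2. The equation for $y$.} Let $\mu\in\cC_r$, $|\xi|\leq2\|\lambda\|r$ and $v=\mu-\pi_\xi$. Then
\begin{align*}
\Phi_s(\mu)-\Phi_s(\pi_\xi)-K_*(s)v={}&B_s\big(H(\mu)-H(\pi_\xi)-Av,\mu\big)+\big[B_s(Av,\mu)-B_s(Av,\mu_*)\big]\\
&+\big[B_s(H(\pi_\xi),\mu)-B_s(H(\pi_\xi),\pi_\xi)\big].
\end{align*}
By $(\mathbf C)$(c), the first two terms have norm at most $o_r\Gamma_0(s)\|v\|$. The third has norm at most $C\Gamma_0(s)|\xi|\,\|v\|^\vartheta$. By Young's inequality,
\[
|\xi|\,\|v\|^\vartheta\leq|\xi|^{1-k(1-\vartheta)}\big(\|v\|+|\xi|^k\big),
\]
and $1-k(1-\vartheta)>0$. Thus
\begin{equation}\label{lin}
\|\Phi_s(\mu)-\Phi_s(\pi_\xi)-K_*(s)v\|\leq o_r\Gamma_0(s)\big(\|v\|+|\xi|^k\big).
\end{equation}

For $s<0$, set $\mu_s=\mu_*$, $\xi_s=0$ and $y_s=0$. By \eqref{volterra}, the definition of $\Delta$ and \eqref{mod},
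\begin{gather*}
y_t=g_t+\Delta(\pi_{\xi_t})+\int_0^\infty\big[\Phi_s(\mu_{t-s})-\Phi_s(\pi_{\xi_t})\big]\dif s,\\
\mu_{t-s}-\pi_{\xi_t}=y_{t-s}-\int_{t-s}^tw'(\xi_{s'})\lambda(y_{s'})\dif s'.
\end{gather*}
We use \eqref{lin}, the bound $\|w'(\xi)-\be\|\leq o_r$, assumption $(\mathbf C)$(b) and Fubini's theorem. This gives
\[
y=g+\xi^kv_0+K_1*y+E,\qquad|E|\leq o_r\big[(\Gamma_0+\bar\Gamma_0)*|y|+|\xi|^k\big].
\]
Hence
\begin{equation}\label{yeq}
y=(\delta_0+R_1)*(g+\xi^kv_0+E).
\end{equation}
Take norms. For all small $r$, the kernel acting on $|y|$ on the right is dominated by one element of $\cM_{1+q}$ of mass $1/2$. Lemma \ref{classes}(i) then gives \eqref{ybound}.

\smallskip
{\it Step 3. The equation for $\eta$.} Apply $\lambda$ to \eqref{yeq} and insert \eqref{ybound} in the bound for $E$. After enlarging $\fn$, we get
\[
|\dot\xi-\fm*\xi^k-F|\leq o_r\,\fn*(|g|+|\xi|^k),
\]
where $F=\lambda(g+R_1*g)$ and $\fm=\lambda(v_0)\delta_0+\lambda(R_1v_0)$. By \eqref{R1}, $F$ has the stated properties and the signed measure $\fm$ has total mass $\beta$. Put $\bar\fm(t)=\fm((t,\infty))$. Then $|\bar\fm|\in\cM_q$ and $\frac{\dif}{\dif t}(\bar\fm*\xi^k)=\beta\xi^k-\fm*\xi^k$. This proves \eqref{eta}.
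\end{proof}

\subsection{Stability and asymptotics}

\begin{proof}[{\bf Proof of Theorem \ref{critical}}]
We have $c_\nu=\nu(\varphi)$, where $\varphi(x)=\int_0^\infty\be^*(p(t,x))\dif t$. This function is continuous and satisfies $\mu_*(\varphi)=0$. It is not identically zero, by \eqref{nonzero} with $z_0=0$ and $\chi=\be^*$. Since $\mu_*$ has full support, $\varphi$ takes both signs. This proves the first assertion.

In Steps 1--3, $k$ is odd and $\beta<0$.

\smallskip
{\it Step 1. An upper barrier.} Suppose that
\begin{equation}\label{gsmall}
|g|\leq\eps\varrho_{1+q},\qquad0<\eps\leq1.
\end{equation}
Put $\rho(t)=(\eps^{-1/q}+t)^{-q}$ and $\varsigma=\eps\varrho_q$. Then
\[
\varsigma\leq\rho\leq\eps,\qquad\dot\rho=-q\rho^k,\qquad\rho(t-s)\leq(1+s)^q\rho(t).
\]
Let $L>0$. By Lemma \ref{reduction}, as long as $D\leq r$ and $|\xi|\leq2L\rho$,
\begin{equation}\label{boot}
\begin{gathered}
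|\dot\eta-\beta\xi^k|\leq-C_1\dot\varsigma+o_rL^k\rho^k,\qquad|\xi-\eta|\leq CL^k\eps^{k-1}\rho,\\
|y|\leq C(\eps\varrho_{1+q}+L^k\rho^k).
\end{gathered}
\end{equation}
Here $C$ and $C_1$ do not depend on $L$, $r$ or $\eps$. Fix $L\geq2C_1$ with $|\beta|(L/4)^k>2qL$. Let $r$ be so small that $o_rL^k\leq qL$, and let $\eps$ be small depending on $r$.

Suppose that $\eta$, which starts from zero, reaches $L\rho-C_1\varsigma$ for a first time while \eqref{boot} holds. At that time $\eta\geq L\rho/2$, so $\xi\geq L\rho/4$ and
\[
\dot\eta<-qL\rho^k-C_1\dot\varsigma=\frac{\dif}{\dif t}(L\rho-C_1\varsigma).
\]
This is impossible. The same argument applies to $-\eta$. Thus $|\eta|\leq L\rho$, and so $|\xi|\leq\frac32L\rho$ and $D\leq C|\xi|+|y|\leq r/2$. By continuity, \eqref{boot} holds for all times. In particular, $D(t)=O(t^{-q})$.

If $\mu_0\in\cC_{r_0}$ and $\mu_0(V)\leq M$, then $|g|\leq\min\{C_0r_0,M\ell\}$. By $(\mathbf C)$(d), this implies \eqref{gsmall} for small $r_0$. Stability follows.

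\smallskip
{\it Step 2. The limit.} Consider a bounded flow with $\liminf D=0$. Subtracting \eqref{duh} with starting times $0$ and $t_0$, we find
\[
\mu_{t_0}P_t-\mu_*=g_{t_0+t}+\int_0^{t_0}\Phi_{t_0+t-s}(\mu_s)\dif s.
\]
Its norm is at most $\mu_0(V)\ell(t)+\sup D\int_t^\infty\Gamma$, which is $o(t^{-1-q})$ and independent of $t_0$. It is also at most $C_0D(t_0)$. Hence, for every small $r$, Step 1 applies to some time shift of the flow, with the same $L$.

For this shifted flow, dominated convergence gives $\fn*|g|=o(t^{-1-q})$ and $\xi-\eta=o(t^{-q})$. With \eqref{boot}, this yields $u_t=\eta_t\be+o(t^{-q})$. By \eqref{eta}, the bounded function $Y(s)=\e^{qs}\eta(\e^s)$ satisfies
\[
\limsup_{s\to\infty}\big|Y'-qY-\beta Y^k\big|\leq o_r.
\]
Let $Z$ be a point with $|qZ+\beta Z^k|>o_r$. For large $s$, whenever $Y$ is near $Z$, the derivative $Y'$ has a fixed sign and is bounded away from zero. So $Y$ leaves a neighborhood of $Z$ and cannot return. Thus $Z$ is not a limit point of $Y$.

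The limit points of $Y$ are those of $t^q\lambda(u_t)$. They form a connected set which does not depend on the time shift. Letting $r\to0$, we see that this set is a single zero of $qZ+\beta Z^k$. This proves \eqref{limit}.

\smallskip
{\it Step 3. A lower barrier.} Choose $M_\nu$ with $\|\nu P_t-\mu_*\|\leq M_\nu\varrho_{1+q}(t)$, and start the flow from $\nu_{\eps/M_\nu}$. Then \eqref{gsmall} holds, and $\int_0^\infty F=c\eps$ with $c=c_\nu/M_\nu$. Changing the signs of $\be$, $\be^*$ and $\xi$ preserves $\beta c^{k-1}$, so we may assume $c>0$.

Put $I(t)=\int_0^t|\xi|^k$. Integrating \eqref{eta} gives, as long as the flow stays in $\cC_r$,
\begin{equation}\label{integrated}
\Big|\eta_t-c\eps-\beta\int_0^t\xi^k\Big|\leq C\eps\varrho_q(t)+o_r\big(\eps+I(t)\big).
\end{equation}
Moreover, $D\leq\eps+\Gamma*D$. By Gronwall's lemma and \eqref{xiD}, for every fixed $t_1$,
\begin{equation}\label{early}
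\sup_{[0,t_1]}(D+|\xi|)=O(\eps),\qquad I(t_1)=O(\eps^k).
\end{equation}
Neither \eqref{integrated} nor \eqref{early} uses the parity of $k$ or the sign of $\beta$.

Choose $l\in(0,c/8)$ with $|\beta|(3l)^k<ql/2$. Then take $r$ small, $t_1$ large and $\eps$ small, in this order. We can arrange that $o_rL^k<ql/2$ in \eqref{boot} and that $\eta_{t_1}\geq c\eps/2$. Since $\varsigma/\rho\leq((1+t)^{-1}+\eps^{1/q})^q$, we can also arrange that $C_1\varsigma\leq l\rho$ on $[t_1,\infty)$. Thus $\eta>l\rho+C_1\varsigma$ at $t_1$. At a first later time of equality we would have $|\xi|\leq3l\rho$, and \eqref{boot} would give
\[
\dot\eta>-ql\rho^k+C_1\dot\varsigma=\frac{\dif}{\dif t}(l\rho+C_1\varsigma).
\]
This is impossible. Hence $Z\geq l$ in \eqref{limit}, and so $Z=Z_0$.

\smallskip
{\it Step 4. Instability.} Let $\beta c_\nu^{k-1}>0$. By the first assertion, such a $\nu$ exists unless $k$ is odd and $\beta<0$. With the normalization of Step 3, we have $c>0$ and $\beta>0$. Suppose that the flow stays in $\cC_r$.

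By \eqref{xiD}, $|\xi_t-\eta_t|\leq o_r\sup_{[0,t]}|\xi|$. By \eqref{integrated}, $|\eta_t|\leq C(\eps+I(t))$. For small $r$ it follows that $\sup_{[0,t]}|\xi|\leq C(\eps+I(t))$. So \eqref{integrated} also holds with $\xi_t$ in place of $\eta_t$.

Take $r$ small, $t_1$ large and $\eps$ small. If $t\geq t_1$ and $\xi\geq0$ on $[t_1,t)$, then $\int_0^t\xi^k\geq I(t)-2I(t_1)$. Using \eqref{early}, we obtain
\[
\xi_t\geq\tfrac12\big(c\eps+\beta I(t)\big)>0.
\]
By continuity this holds for all $t\geq t_1$. Then $I(t)\to\infty$, so $\xi_t\to\infty$. This contradicts \eqref{xiD}.
\end{proof}

\section{The heavy-tailed models}

\begin{proof}[{\bf Proof of Theorem \ref{models}}]
{\it Step 1. The assumptions.} Take $\fF=C_b(\mR^d)$ for \eqref{drift}, and the bounded Lipschitz functions, with norm $\|\cdot\|_{\rm BL}$, for \eqref{noise}. Let $\cC=\{\mu:\mu(V)<\infty\}$. Equation \eqref{drift} is weakly well posed, since its drift is bounded and Lipschitz in total variation \cite{Lac}. Equation \eqref{noise} has Lipschitz coefficients. All coefficients are bounded, so solutions stay in $\cC$.

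A direct computation gives
\[
\sL V=2\gamma\langle x\rangle^{2\gamma-2}\Big[d+(2\gamma-2-\zeta)\frac{|x|^2}{\langle x\rangle^2}\Big]\leq C-cV^{1-1/\gamma}.
\]
Compact sets are small for $P_t$, by ellipticity. Under these two conditions, the subgeometric Harris theorem \cite[Theorem 4.1]{Hai} (see also \cite{DFG}) states that
\[
\|\delta_xP_t-\delta_{x'}P_t\|_{\rm TV}\leq C\big(V(x)+V(x')\big)\varrho_\gamma(t).
\]
Since $\mu_*(V)<\infty$, we may take $\ell=C\varrho_\gamma$.

The field $\nabla U$ is bounded, with bounded derivatives of all orders. So the standard short-time estimates hold for $t\leq2$ and $1\leq i\leq3$:
\[
\|\nabla P_tf\|_\infty\leq Ct^{-1/2}\|f\|_\infty,\qquad\|\nabla^iP_tf\|_\infty\leq Ct^{-(i-1)/2}\|f\|_{\rm BL}.
\]
For $t\geq2$, interior estimates applied to $P_tf-\mu_*(f)$ give $|\nabla^iP_tf|\leq CVt^{-\gamma}\|f\|_\infty$. They also give equicontinuity. This proves $(\mathbf U_1)$ with $\Theta_j=V$. The short-time bounds and the semigroup property give $(\mathbf D)$(b). It\^o's formula on $[t_0,t-\eps]$ gives \eqref{duh} as $\eps\to0$.

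In both models $H(\mu)=h(\mu(\psi))$, where $\sL^{h(m)}$ equals $Jm\nabla\psi\cdot\nabla$ or $(\e^{-Jm\psi}-1)\sL$, respectively. In the first case, let $\mH$ consist of the multiples of $\nabla\psi$. In the second, let it consist of the pairs $(-\phi\nabla U,\phi I)$ with $\phi$ Lipschitz and supported in $\operatorname{supp}\psi$, normed by a multiple of $\|\phi\|_{\rm BL}$. The map $h$ is smooth, and $\Psi_j=C\mathbf 1_{\operatorname{supp}\psi}$, so $\Theta_j\Psi_j$ is bounded. With a suitable normalization of $\mH$, conditions $(\mathbf U_2)$ and $(\mathbf D)$ follow, with
\[
Av=v(\psi)h'(0),\qquad\Gamma(t)=C\min\{t^{-1/2},t^{-\gamma}\}\in\cA_\gamma.
\]

Let now $\gamma>3+q$. Then $(\mathbf C)$(d) holds. For \eqref{drift}, condition $(\mathbf C)$(c) holds with $\vartheta=1$ and $\Gamma_0=C\Gamma$. For \eqref{noise} and $t\leq2$, the function $\phi\sL P_tf$ has supremum norm $O(t^{-1/2})$ and bounded Lipschitz norm $O(t^{-1})$. For $t\geq2$, both norms are $O(t^{-\gamma})$. So $(\mathbf C)$(c) holds for any $\vartheta\in(1-1/k,1)$, with $\Gamma_0(t)=C\min\{t^{-(1+\vartheta)/2},t^{-\gamma}\}$.

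\smallskip
{\it Step 2. The roots.} After an integration by parts, both models have the same linear response:
\[
K_*(t)v=Jv(\psi)\be_t,\qquad\be_t(f)=-\frac{\dif}{\dif t}\mu_*(\psi P_tf),\qquad\int_0^\infty\be_t\dif t=\psi\mu_*=:\be.
\]
Let $\varpi$ be the spectral measure of $\psi$ for the self-adjoint operator $-\sL$ on $L^2(\mu_*)$. It has mass $\kappa_2$ and is carried by $(0,\infty)$. Since $\hat K_*(z)$ has rank at most one, $z$ is a root exactly when
\[
J\int\frac s{s+z}\,\varpi(\dif s)=1.
\]
The integral is not real unless $z$ is real. On $[0,\infty)$ it decreases strictly from $\kappa_2$ to $0$. Hence $\cZ$ is empty for $J<J_c$, equals $\{0\}$ for $J=J_c$, and is a single positive number for $J>J_c$. Theorem \ref{local} gives (i) and (ii).

Let $\pi_\xi\propto\e^{\xi\psi}\mu_*$, so that $\pi'_0=\be$. Differentiating $(\mathbf U_2)$ along this curve gives $\|A\be\|_\mH\leq\|\be\|$. Since $\hat K_*(0)\be=(J/J_c)\be$, we obtain $\Lambda\geq|J|/J_c$, as claimed in Section 2.

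\smallskip
{\it Step 3. The critical coefficient.} Let $J=J_c$. Since $\int_0^\infty t\,\be_t(\psi)\dif t=\tau\in(0,\infty)$, condition $(\mathbf C)$(a) holds with $\be^*(v)=v(\psi)/\tau$. In both models, $\pi_\xi$ is the unique invariant law of $\sL+\sL^{h(\xi/J)}$. It\^o's formula for this stationary diffusion gives
\[
\pi_\xi-\mu_*=\int_0^\infty B_t(h(\xi/J),\pi_\xi)\dif t.
\]
Moreover, $\pi_\xi(\psi)=\xi/J+\kappa_{k+1}\xi^k/k!+O(|\xi|^{k+1})$. Therefore
\[
\Delta(\pi_\xi)=\int_0^\infty B_t\big(h(\pi_\xi(\psi))-h(\xi/J),\pi_\xi\big)\dif t=\frac{\kappa_{k+1}}{k!}\,\xi^kJ\be+o(|\xi|^k).
\]
So $(\mathbf C)$(b) holds with $\beta=\kappa_{k+1}/(k!\,\tau)$. Theorem \ref{critical} gives (iii).

\smallskip
{\it Step 4. Global convergence.} The invariant measures of \eqref{drift} are the $\pi_\xi$ with $J\pi_\xi(\psi)=\xi$. As $\pi_\xi(\psi)$ increases with $\xi$, zero is the only solution when $J\leq0$. Whenever zero is the only solution, the boundedness of $\psi$ gives $\xi(J\pi_\xi(\psi)-\xi)<0$ for $\xi\neq0$. Expanding at zero, we find that either $J<J_c$, or $J=J_c$ with $k$ odd and $\kappa_{k+1}<0$. By (i), applied after a time shift, and by (iii), it suffices to prove $\liminf D=0$.

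Put $v_t=Jm_t\nabla\psi$, a bounded vector field. By Lions' theorem, the linear problem
\[
\frac{\dif}{\dif t}\mu_*(f_t\phi)=-\mu_*(S_t\cdot\nabla\phi),\qquad S_t=\nabla f_t-f_tv_t,\qquad\phi\in H^1(\mu_*),
\]
with $f_0=\dif\mu_0/\dif\mu_*$, has a solution in $C(\mR_+;L^2(\mu_*))\cap L^2_{\rm loc}(\mR_+;H^1(\mu_*))$. Testing with $P_{t-s}\phi$ shows that $f_t\mu_*$ satisfies the same linear Duhamel equation as $\mu_t$. By Gronwall's lemma in total variation, $\mu_t=f_t\mu_*$. For $\eps>0$, the chain rule gives
\begin{align*}
\frac{\dif}{\dif t}\Big[\mu_*\big((f_t+\eps)\log(f_t+\eps)\big)-\frac J2m_t^2\Big]
&=-\mu_*\Big(\frac{|S_t|^2-\eps S_t\cdot v_t}{f_t+\eps}\Big)\\
&\leq-\frac12\mu_*\Big(\frac{|S_t|^2}{f_t+\eps}\Big)+\frac\eps2\|v_t\|_\infty^2.
\end{align*}
Integrate over a bounded interval and let $\eps\to0$. Since $m_t$ is bounded, we obtain
\[
\sup_t\mu_*(f_t\log f_t)<\infty,\qquad\int_0^\infty\mu_*(|S_t|^2/f_t)\dif t<\infty.
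\]
Choose $t_n\to\infty$ such that $\mu_*(|S_{t_n}|^2/f_{t_n})\to0$ and $Jm_{t_n}\to\xi$ for some $\xi$. The functions $(f_{t_n}\e^{-Jm_{t_n}\psi})^{1/2}$ are bounded in $L^2(\mu_*)$, and their gradients tend to zero in $L^2(\mu_*)$. By the Poincar\'e inequality on balls, a subsequence converges to a constant in $L^2_{\rm loc}$. The entropy bound makes $(f_{t_n})$ uniformly integrable, so $\mu_{t_n}\to\pi_\xi$ in total variation along this subsequence. Then $\xi=J\pi_\xi(\psi)$, and hence $\xi=0$. This proves (iv).
\end{proof}

\end{document}
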